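\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\slow}{\mathrm{sl}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bS}{\mathbf S}
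\newcommand{\sA}{\mathsf A}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Local Well-Posedness for the SQG Vortex-Wave System\\ without the Plateau Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local existence, uniqueness and Lipschitz stability for the vortex-wave system of the generalized surface quasi-geostrophic equation, $0<s<1$, without assuming that the active scalar is constant near the point-vortex. It suffices that the datum be regular near the vortex and approach its value there at an order larger than $m_*(s)=2-2s+(4-2s)(1-2s)_+$. For $s>1/2$ this covers every smooth datum, and for $s=1/2$ every smooth datum with a critical point at the vortex. Away from the vortex we only need $H^k$ regularity with $k>3-2s$. We also prove that the stability estimate is false below the order $m_*(s)$.
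\end{abstract}

\section*{Introduction}

This article concerns a point-vortex immersed in a solution of the generalized surface quasi-geostrophic equation
\begin{equation}\tag{SQG}\label{SQG}
\partial_t\theta+v\cdot\nabla\theta=0,\qquad v=-\nabla^\perp(-\Delta)^{-s}\theta,\qquad 0<s<1,
\end{equation}
in the plane. Without the vortex, this equation is locally well-posed in $H^k$ for $k>3-2s$, see \cite{CCCGW,HKZ}, and it is ill-posed just below that exponent \cite{CLM}.

The coupling of a point-vortex with a continuous background is called the vortex-wave system. It goes back to Marchioro and Pulvirenti \cite{MP} and Starovoitov \cite{Sta} for the Euler equation, which is the case $s=1$. Uniqueness was long known only when the vorticity is constant near the vortex, see Lacave and Miot \cite{LM}. This is the \emph{plateau hypothesis}. Meyer \cite{Mey} recently weakened it, for $s=1$ and bounded vorticity, to convergence to a constant at an order larger than $2$. He also suggested that the oscillations created by the vortex should allow one to reach order $1$.

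For \eqref{SQG}, the system was studied by Cobb, Donati and Godard-Cadillac \cite{CDG}. Their main theorem gives local existence, uniqueness and stability for data in $H^k$, $k\geq4$, under the plateau hypothesis. The same hypothesis is used for moving rigid regions in \cite{GR}. To our knowledge, neither strong solutions nor uniqueness have been obtained for $s<1$ without it.

The difficulty is that the vortex shears the fluid at the rate $r^{2s-4}$ at distance $r$. A datum that is not radial near the vortex is wound into a spiral at once, so the usual energy estimates are lost. We show that the winding also weakens the self-interaction of the scalar, and that this is enough for well-posedness. For $s>1/2$, the plateau hypothesis can simply be dropped for smooth data. For $s\leq1/2$, it is replaced by the vanishing of finitely many derivatives at one point. In the last section we construct unstable rings around the vortex, which show that our order of vanishing is optimal for the stability estimate.

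The proof has three ingredients, each with antecedents. First, we deform the radial variable along the streamlines, and we compare two solutions each in its own variables. Meyer \cite{Mey} uses such a modulated distance, with the same anisotropic scaling, in a Lagrangian argument. Second, in these variables the equation is a kinetic equation, and we control the nonlocal term by velocity averaging. We use positive commutators, as in \cite{JLT,AL}. Related devices are the ghost weight of Alinhac \cite{Ali}, the multipliers of Bedrossian and Masmoudi \cite{BM}, and the use of averaging against a loss of derivatives by Han-Kwan and Rousset \cite{HR}. Third, we deduce inviscid damping from the scaling symmetry, in the spirit of Klainerman's vector field method. Inviscid damping around an Euler point-vortex was proved in \cite{IJ} for small perturbations supported away from the vortex.

\section{Setting of the Problem and Main Results}

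\subsection{The System in the Frame of the Point-Vortex}

Let $\beta=4-2s$. Let $K_s(x)=c_sx^\perp/|x|^\beta=-\nabla^\perp G_s(x)$, where $G_s(x)=\frac{c_s}{2-2s}|x|^{2s-2}$ is the Green function of $(-\Delta)^s$. The vortex-wave system is
\[
\partial_t\theta+\big(v+K_s(x-z(t))\big)\cdot\nabla\theta=0,\qquad z'(t)=v(t,z(t)),\qquad v=K_s\star\theta .
\]
From now on we replace $\theta(t,x)$ by $\theta(t,x+z(t))$, so that the vortex sits at the origin. In polar coordinates $(r,\phi)$ the system becomes
\begin{equation}\label{eq:VW}
\partial_t\theta+\Omega(r)\partial_\phi\theta+w[\theta]\cdot\nabla\theta=0,\qquad
\Omega(r)=c_sr^{-\beta},\qquad w[f]=K_s\star f-K_s\star f(0).
\end{equation}
The trajectory is recovered from $z'(t)=K_s\star\theta(t,0)$. Convolutions are principal values. Equation \eqref{eq:VW} is invariant under the scaling
\begin{equation}\label{eq:scaling}
\theta^{(h)}(t,x)=h^2\theta(h^\beta t,hx),\qquad h>0,
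\end{equation}
to which we associate the vector field $S=t\partial_t+\beta^{-1}x\cdot\nabla$.

\subsection{Admissible Solutions}

The class of solutions of \cite{CDG} has to be enlarged. Indeed, if $\theta\in C^1\cap L^\infty H^4$ solves \eqref{eq:VW}, then $\partial_\phi\theta=O(r^\beta)$, which forces $\nabla\theta(0,0)=0$. The right class is suggested by the free evolution $\theta_0(r,\phi-t\Omega(r))$. On this function $r\partial_r$ costs a factor $r^{-\beta}$, while $\partial_\phi$ and $S$ cost nothing. We write $f_{\neq}$ for $f$ minus its angular average.

\begin{definition}\label{def:adm}
Fix $k>3-2s$, $\mu>0$ and an integer $n\geq k$. Let $\theta$ be continuous on $[0,T]\times\R^2$, with $\theta(t,0)=c$ constant, and solve \eqref{eq:VW} in the sense of distributions on $\{x\neq0\}$. We call $\theta$ an \emph{admissible solution of order $\mu$ and size $(A,R)$} if, for all $t\in[0,T]$, $0<r\leq R$ and $i+j\leq n$,
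\[
\|\theta\|_{H^k(|x|>R/2)}\leq A,\qquad
\big|\partial_\phi^i(r\partial_r)^j(\theta-c)\big|\leq Ar^{\mu-j\beta},\qquad
\|(S\theta)_{\neq}\|_{L^2(B(0,r))}\leq Ar^{\mu+1}.
\]
\end{definition}

Differences of solutions are measured with the norm
\[
\|f\|_{(\mu)}=\|f\|_{L^2(\R^2)}+\sup_{0<r\leq1}r^{-\mu-1}\|f-f(0)\|_{L^2(B(0,r))}.
\]

\subsection{Local Existence, Uniqueness and Stability}

The critical order of vanishing is
\[
m_*(s)=\begin{cases}2-2s&\text{if }1/2\leq s<1,\\ 6-12s+4s^2&\text{if }0<s\leq1/2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $0<s<1$, $k>3-2s$ and $\mu>m_*(s)$. If $n$ is large enough in terms of $s,k,\mu$, the following holds.
\begin{itemize}
\item[$(i)$] Local existence: for every $m>\mu$ there is an integer $N$ with the following property. Let $\theta_0$ be continuous and satisfy, for some $A_0,R_0>0$,
\begin{equation}\label{eq:data}
\|\theta_0\|_{H^k(|x|>R_0/2)}\leq A_0,\qquad
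\big|\nabla^j(\theta_0-\theta_0(0))\big|\leq A_0|x|^{m-j}\quad\text{for }0<|x|\leq R_0,\ 0\leq j\leq N.
\end{equation}
Then \eqref{eq:VW} has an admissible solution of order $\mu$ with datum $\theta_0$ on an interval $[0,T]$. Its size and $T>0$ depend only on $A_0$, $R_0$ and the exponents.

\item[$(ii)$] Uniqueness and stability: let $\theta^1,\theta^2$ be admissible solutions of order $\mu$ and size $(A,R)$ on any interval $[0,T]$, with vortex trajectories $z^1,z^2$. Then, for $t\in[0,T]$,
\begin{equation}\label{eq:stab}
\|\theta^1(t)-\theta^2(t)\|_{(\mu)}+|(z^1-z^2)'(t)|\leq C\|\theta^1(0)-\theta^2(0)\|_{(\mu)},
\end{equation}
where $C$ depends only on $A,R,T$ and the exponents.

\item[$(iii)$] Sobolev regularity: if $\theta_0$ is constant near the origin, or if $\mu>(5-2s)\lceil k\rceil-1$, then the solution of $(i)$ belongs to $L^\infty([0,T];H^k(\R^2))$.
\end{itemize}
\end{theorem}

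Taylor's formula, with $m=\lfloor m_*(s)\rfloor+1$, gives the following consequence.

\begin{corollary}\label{cor:smooth}
Let $\theta_0\in H^k(\R^2)$, $k>3-2s$, be smooth near the point-vortex. If $s>1/2$, the vortex-wave system has a unique local admissible solution, with no further assumption. If $s\leq1/2$, the same is true when the derivatives of $\theta_0$ of orders $1$ to $\lfloor m_*(s)\rfloor$ vanish at the vortex. For $s=1/2$ this only means $\nabla\theta_0(0)=0$.
\end{corollary}

Our second theorem shows that $m_*(s)$ is the true threshold for \eqref{eq:stab}.

\begin{theorem}\label{thm:sharp}
Assume that $0<\mu<m_*(s)$, or that $\mu=m_*(s)$ and $s\leq1/2$. Fix any $k$ and $n$ as in Definition \ref{def:adm}. There is $A>0$ with the following property. For all $T,C>0$, there are two smooth solutions on $[0,T]$ that vanish near the origin, are admissible of order $\mu$ and size $(A,1)$, and satisfy
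\[
\|\theta^1(T)-\theta^2(T)\|_{(\mu)}>C\|\theta^1(0)-\theta^2(0)\|_{(\mu)} .
\]
\end{theorem}

Theorem \ref{thm:main}-$(ii)$ is proved in Section \ref{sec:stab}, points $(i)$ and $(iii)$ in Section \ref{sec:exist}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. We first comment on their scope.

A datum in $H^k$ with a plateau satisfies \eqref{eq:data} for all $m$ and $N$. Any $L^\infty H^k$ solution with such a datum has a Lipschitz velocity $v$, so it keeps a plateau and is admissible. Theorem \ref{thm:main} therefore contains the existence and uniqueness statement of \cite[Theorem 1.1]{CDG}, and lowers its regularity from $k\geq4$ to $k>3-2s$. In that setting \eqref{eq:stab} is $L^2$-stability, which \cite{CDG} obtains for $s\geq1/2$.

Several questions remain open. Uniqueness is proved among admissible solutions, not among all weak solutions, and we do not optimize $n$ and $N$. The data in Theorem \ref{thm:sharp} oscillate radially and do not satisfy \eqref{eq:data} uniformly. Thus that theorem gives the optimality of point $(ii)$, but it does not decide whether a smooth datum with $\nabla\theta_0(0)\neq0$ has a solution when $s\leq1/2$.

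\section{Functional Analysis and Linear Estimates}

Until Section \ref{sec:sharp} we fix $\mu>m_*(s)$ and set
\[
\alpha=\frac{2-2s}\beta,\quad \gamma=(1-2s)_+,\quad p_*=\alpha+\gamma=\frac{m_*}\beta,\quad q=\frac\mu\beta,\quad
\nu=\min\Big\{\frac{q-p_*}2,s,\frac14\Big\},\quad \varrho(t)=t^{\nu-1}.
\]
Note that $p_*+\nu-q\leq-\nu$, that $\gamma+\nu<1$, and that $\varrho\in L^1(0,T)$. The letter $\varphi$ denotes a smooth nonnegative radial cut-off, equal to $1$ on the unit ball and supported in the ball of radius $2$.

\subsection{Dyadic Decomposition around the Point-Vortex}

We use $y=\Omega(r)$ as the radial variable. The vortex is then at $y=+\infty$, and $S=t\partial_t-y\partial_y$. The parameters $\lambda,\lambda'$ range over $\{1,2,4,\dots\}$. Let $\chi_\lambda=\chi_1(y/\lambda)$ be smooth, supported in $\lambda/2<y<2\lambda$, with $\sum_\lambda\chi_\lambda=1$ for $y\geq1$. Put
\[
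\chi_\ext=1-\sum_\lambda\chi_\lambda,\qquad f_\lambda=\chi_\lambda(f-f(0)),\qquad f_\ext=f-\sum_\lambda f_\lambda .
\]
Thus $f_\ext=f(0)$ for $y\geq1$. At scale $\lambda$ we work on the cylinder $\mathbb T\times\R$, with variables $X=(\phi,y)$ and measure $\dd\phi\,\dd y/\lambda$. There $\|\cdot\|$ is the $L^2$ norm, $\nabla=(\partial_\phi,\partial_y)$, and $C^j$, $H^j$ refer to these derivatives. We define
\begin{gather*}
\|f\|_*=\|f_\ext\|_{L^2(\R^2)}+\sup_\lambda\lambda^q\|f_\lambda\|,\qquad
\|f\|_\circ=\|\jp x^{-1}f_\ext\|_{L^2(\R^2)}+\sup_\lambda\lambda^q\|f_\lambda\|,\\
\sA(\theta)=\sup_{t\in[0,T]}\Big(\|\theta_\ext\|_{H^k(\R^2)}+\sup_\lambda\lambda^q\big(\|\theta_\lambda\|_{C^n}+\|\chi_\lambda(S\theta)_{\neq}\|\big)\Big).
\end{gather*}
The norm $\|\cdot\|_*$ is equivalent to $\|\cdot\|_{(\mu)}$. It controls $|f(0)|$, and also $|K_s\star f(0)|$ because $\mu>1-2s$.

A solution with $\sA(\theta)<\infty$ is admissible. Conversely, after a scaling \eqref{eq:scaling} depending only on $R$, an admissible solution has $\sA(\theta)$ bounded in terms of its size. We therefore work with $\sA$. Implicit constants may depend on the exponents, on $T$ and on a bound for $\sA$, but never on $\lambda$.

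By a \emph{plateau solution} we mean a solution in $C^1([0,T];H^\infty(\R^2))$ that is constant on a fixed disc around the origin.

\subsection{Symbolic Calculus}

Let $\xi=(\ell,\eta)$ be dual to $X$. A weight is a positive function with $\mathfrak m(\xi+\xi')\leq C\jp{\xi'}^C\mathfrak m(\xi)$. The space $H_{\mathfrak m}$ has the norm $\|f\|_{\mathfrak m}=\|\mathfrak m(D)f\|$. We write $a\in S(\mathfrak m)$ if $a(X,\xi)$ and its derivatives are $O(\mathfrak m)$, and $\Op$ is the standard quantization. We use the following consequences of the Calder\'on--Vaillancourt theorem and of the composition formula with first order Taylor remainder, see \cite[Chapter 4]{Zwo}.
\begin{itemize}
\item[(C1)] If $a\in S(\mathfrak m)$, then $\Op(a)$ maps $H_{\mathfrak m\mathfrak m'}$ to $H_{\mathfrak m'}$.
\item[(C2)] If $\partial_{\xi_j}a\in S(\mathfrak m_j)$ and $\partial_{X_j}a'\in S(\mathfrak m_j')$, then $\Op(a)\Op(a')-\Op(aa')\in\sum_j\Op S(\mathfrak m_j\mathfrak m'_j)$.
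\item[(C3)] If $\nabla_\xi a\in S(\mathfrak m)$, then $\Op(a)^*-\Op(\bar a)\in\Op S(\mathfrak m)$.
\end{itemize}
Each bound involves finitely many derivatives. We fix a number $J\geq2$ of derivatives that suffices in Section \ref{sec:linear}, and write $|a|_{\mathfrak m}$ for the corresponding seminorm. The condition on $n$ in Theorem \ref{thm:main} is
\begin{equation}\label{eq:n}
n\geq\max\{k,\,1+J/\nu\}.
\end{equation}

We call $(\phi,y/\lambda)$ the \emph{slow variables}. Their dual variable is $\xi_\lambda=(\ell,\lambda\eta)$, and $H^d_\slow$, $C^d_\slow$ are the Sobolev and Zygmund spaces in these variables. A function is \emph{slow} if all its slow derivatives are bounded uniformly in $\lambda$. We denote by $\bS^d$ the operators whose symbols in the slow variables are bounded in the H\"ormander class $S^d_{1,0}$, and by $\bS^d_\rad$ those that commute with rotations.

Commutation with $\partial_\phi$ or $\lambda\partial_y$ preserves $\bS^d$. Hence $\bS^0$ is bounded on $H^j$, and $\bS^d$ is bounded on $C^j$ if $d<0$. Since $\|f\|_{C^{\gamma+\nu}_\slow}\lesssim\lambda^{\gamma+\nu}\|f\|_{C^1}$, we also have
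\begin{equation}\label{eq:holder}
\|Bf\|_{C^j}\lesssim\lambda^{\gamma+\nu}\|f\|_{C^{j+1}}\qquad\text{for }B\in\bS^\gamma .
\end{equation}

The gain due to mixing is measured by two weights:
\[
\omega^2=1+\jp\ell\jp\eta^{-1-\nu},\qquad \sigma^2=1+\lambda|\ell|\jp{\xi_\lambda}^{-1-\nu}\leq2\lambda .
\]
We set $\cK=H_\sigma$, $\cK^*=H_{1/\sigma}$ and $\cK^j=H_{\jp\xi^j\sigma}$, and
\[
\|g\|_{X_t}=\|g\|_{L^\infty(0,t;L^2)}+\|g\|_{L^2(0,t;\cK)} .
\]

A \emph{shift} is a map $\Xi(\phi,y)=(\phi,y+\tilde\zeta(\phi,y))$, where $\tilde\zeta$ is slow and supported in $\lambda/8\leq y\leq8\lambda$. For large $\lambda$ it is a diffeomorphism, and its inverse is a shift. We define $B^\Xi$ by $B^\Xi(f\circ\Xi)=(Bf)\circ\Xi$.

\begin{lemma}\label{lem:shift}
Let $\Xi$ be a shift, with $\lambda$ large.
\begin{itemize}
\item[$(i)$] If $B\in\bS^d$, then $\lambda(B^\Xi-B)\in\bS^d$.
\item[$(ii)$] Composition with $\Xi$, and multiplication by a slow function of $y$, are bounded on $H^j$ and on $\cK^j$ for every integer $j\geq0$.
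\item[$(iii)$] If $B\in\bS^{-1-\nu}_\rad$, then $\lambda\partial_\phi B$ is bounded from $\cK$ to $\cK^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Xi_\tau$ be the shift by $\tau\tilde\zeta$. By invariance of $S^d_{1,0}$ under changes of variables, $B^{\Xi_\tau}\in\bS^d$. Moreover $\partial_\tau B^{\Xi_\tau}=\lambda^{-1}[V_\tau,B^{\Xi_\tau}]$, where $V_\tau$ is a slow function times $\lambda\partial_y$. Integration in $\tau$ gives $(i)$.

Boundedness on $H^j$ follows from the chain rule. Let $B\in\bS^0$ have symbol $\ell\jp{\xi_\lambda}^{-1-\nu}$. The norm with weight $\jp\xi^j\sigma^2$ is equivalent to $\|f\|_{H^j}+\|\lambda Bf\|_{H^j}$. By $(i)$, composition with $\Xi$ is bounded for this norm. Interpolation with $H^j$ gives boundedness on $\cK^j$.

Finally,
\begin{equation}\label{eq:K}
\|f\|_\cK^2=\|f\|^2+\lambda\big\||D_\phi|^{1/2}f\big\|^2_{H_\slow^{-(1+\nu)/2}} .
\end{equation}
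Functions of $y$ and operators in $\bS^d_\rad$ commute with $|D_\phi|^{1/2}$. This gives the remaining claims.
\end{proof}

\subsection{A Linear Kinetic Estimate}\label{sec:linear}

Let $b=(b^\phi,b^y)$ be a real vector field and $e$ a real symbol, both depending on $t\in[0,T]$. We consider
\begin{equation}\label{eq:L}
\cL=\partial_t+y\partial_\phi+b\cdot\nabla+i\Op(e).
\end{equation}

\begin{proposition}\label{prop:linear}
There is $\eps_0=\eps_0(\nu)>0$ such that the following holds. Assume that $|\nabla_\xi e|_1$ is bounded in time, possibly depending on $\lambda$, and that
\[
\|b^\phi\|_{L^\infty C^J}+\|b^y\|_{L^1C^J}\lesssim1,\qquad
\sup_t\big(\|\partial_yb^\phi\|_{C^J}+|e|_{\jp\xi}+|\nabla_\xi e|_{\omega^2}\big)\leq\eps_0 .
\]
Let $\cQ(t)=\Op(\mathfrak a(t))$ with $|\mathfrak a|_1\lesssim1$ and $\int_0^T\|[\partial_t+y\partial_\phi,\cQ]\|_{L^2\to L^2}\,\dd t\lesssim1$. If $g\in L^\infty L^2$ solves $\cL g=F+\cQ f$, then for $t\leq T$
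\[
\|g\|_{X_t}\lesssim\|g(0)\|+\|F\|_{L^1(0,t;L^2)}+\log(2\lambda)\,\|f\|_{L^2(0,t;\cK^*)} .
\]
\end{proposition}

\begin{proof}
For fixed $\lambda$, the change of variable $\phi\mapsto\phi-ty$ turns $\cL$ into a first order symmetric hyperbolic operator, by (C2) and (C3). It therefore has a propagator $U(t,t')$ on $L^2$ and $H^1$ in both time directions, and $L^2$ solutions obey Duhamel's formula. The computations below are made for $H^1$ data and extended by density. For a real multiplier $M(\xi)$ we have
\begin{equation}\label{eq:comm}
\frac{\dd}{\dd t}\langle M(D)h,h\rangle=-\langle(\ell\partial_\eta M)(D)h,h\rangle+2\operatorname{Re}\langle M(D)(\partial_t+y\partial_\phi)h,h\rangle .
\end{equation}
We use the bounded function $\Upsilon(\eta)=\int_0^\eta\jp{\eta'}^{-1-\nu}\dd\eta'$.

\emph{Step 1: the homogeneous equation.} We claim that if $\cL g=0$ or $\cL^*g=0$, then for every $t_0\in[0,T]$
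\begin{equation}\label{eq:step1}
\|g\|_{L^\infty L^2}+\|g\|_{L^2H_\omega}\lesssim\|g(t_0)\| .
\end{equation}
Take $M=\Upsilon(\eta)\ell/\jp\xi$. Separating the cases $|\ell|\geq\jp\eta$ and $|\ell|<\jp\eta$ gives $\ell\partial_\eta M\geq c_0\omega^2-C$ with $c_0>0$. Moreover
\[
\partial_\ell M\in S(\jp\xi^{-1}),\qquad \partial_\eta M\in S(\omega^2\jp\xi^{-1})\subset S(\jp\eta^{-1}).
\]
By (C2) and (C3), the operators $[M(D),\Op(e)]$ and $\Op(e)^*-\Op(e)$ have size $\eps_0$ in $\Op S(\omega^2)$. The same holds for $[M(D),b^\phi\partial_\phi]$ up to a bounded operator, since $\partial_\eta M$ is paired with $\partial_yb^\phi$. The commutator $[M(D),b^y\partial_y]$ has norm $O(\|b^y\|_{C^J})$ on $L^2$. With $C_0=1+\sup|M|$, identity \eqref{eq:comm} yields
\[
\frac{\dd}{\dd t}\langle(C_0+M(D))g,g\rangle\leq-(c_0-C_\nu\eps_0)\|g\|_\omega^2+C(1+\|b\|_{C^J})\|g\|^2 .
\]
Gr\"onwall's lemma gives the claim for $t\geq t_0$. For $t\leq t_0$ we use $C_0-M$.

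\emph{Step 2: averaging.} Take $M=\operatorname{sgn}(\ell)\Upsilon(\lambda\eta)\varphi(\eta)$. It is bounded, and $\sigma^2\leq\ell\partial_\eta M+C\omega^2$. On its support, $\jp\eta\approx1$ and $\omega^2\approx\jp\xi$. If $(\partial_t+y\partial_\phi)h=h_1+h_2$, then \eqref{eq:comm} gives
\[
\|h\|_{L^2\cK}\lesssim\|h\|_{L^\infty L^2}+\|h\|_{L^2H_\omega}+\|h_1\|_{L^2H_{\omega/\jp\xi}}+\|h_2\|_{L^1H_{1/\jp\eta}} .
\]
We apply this to $h=g$ when $\cL g=0$, and to $h=\cQ^*g$ when $\cL^*g=0$. The terms containing $b^\phi$ or $e$ go into $h_1$. Those containing $b^y$ or $[\partial_t+y\partial_\phi,\cQ^*]$ go into $h_2$. By (C1) and \eqref{eq:step1},
\begin{equation}\label{eq:step2}
\|U(t,0)g_0\|_{L^2_t\cK}+\|\cQ(t)^*U(0,t)^*g_0\|_{L^2_t\cK}\lesssim\|g_0\| .
\end{equation}

\emph{Step 3: the source terms.} Minkowski's inequality handles $F$. For an interval $I\subset[0,t]$, put $g_I=\int_IU(0,t')\cQ f\,\dd t'$. By duality, \eqref{eq:step2} gives $\|g_I\|\lesssim\|f\|_{L^2(I;\cK^*)}$. The contribution of $f$ to $g(t')$ is $U(t',0)g_{[0,t']}$, so its $L^\infty L^2$ bound follows.

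For the $L^2\cK$ bound we use the Rademacher--Menshov decomposition. Divide $[0,t]$ dyadically down to the length $t/\lambda$. Then $[0,t']$ is a union of at most one dyadic interval of each generation, and of a remainder inside the smallest dyadic interval containing $t'$. An interval $I$ occurs exactly when $t'$ lies in its right sibling $I^+$. For one generation,
\[
\sum_I\|U(\cdot,0)g_I\|^2_{L^2(I^+;\cK)}\lesssim\sum_I\|g_I\|^2\lesssim\|f\|^2_{L^2\cK^*}.
\]
The remainders obey the same bound, because $\sigma^2\leq2\lambda$ and the smallest intervals have length $t/\lambda$. There are $\log_2\lambda$ generations.
\end{proof}

\subsection{Estimates away from the Point-Vortex}

Away from the origin we only need the skew-symmetry used in \cite{CCCGW,CDG}, in paradifferential form. Here and below, $\delta f=f^1-f^2$.

\begin{lemma}\label{lem:ext}
Let $\chi,\tilde\chi$ be smooth radial functions on $\R^2$, equal to $0$ near the origin and to $1$ near infinity, with $\tilde\chi=1$ near $\supp\chi$.
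\begin{itemize}
\item[$(i)$] Two admissible solutions satisfy $\frac{\dd}{\dd t}\|\chi\,\delta\theta\|_{L^2}\lesssim\|\delta\theta\|_*$.
\item[$(ii)$] A plateau solution satisfies $\frac{\dd}{\dd t}\|\chi\theta\|_{H^l}\lesssim\|\tilde\chi\theta\|_{H^l}$ for every $l\geq k$.
\item[$(iii)$] Let $\mathcal O'\Subset\mathcal O\Subset\R^2\setminus\{0\}$ be annuli centred at $0$, and let $N\geq k$. There is $\eps>0$ such that any plateau solution with $T\leq1$, $\sA(\theta)\leq\eps$ and $\|\theta(0)\|_{H^N(\mathcal O)}\leq1$ satisfies $\|\theta(t)\|_{H^N(\mathcal O')}\lesssim1$.
\end{itemize}
The constants in $(i)$ and $(ii)$ depend on the solutions only through $\|\tilde\chi\theta\|_{H^k}+\|\theta\|_*$.
\end{lemma}

\begin{proof}
Let $\mathcal T=-\nabla^\perp(-\Delta)^{-s}(1-\varphi(D))$, a skew-adjoint multiplier of order $1-2s$. Near $\supp\chi$, the field $w[f]-\mathcal T(\tilde\chi f)$ and all its derivatives are $O(\|f\|_*)$. With $\tilde\theta=\tilde\chi\theta$, the total velocity there is thus $u=\mathcal T\tilde\theta+u_0$, where $u_0\in C_b^\infty(\R^2)$.

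Fix $0<\eps_1<\min\{k-3+2s,s\}$, with $\eps_1<2s-1$ if $s>1/2$. Then $u\in C^{1+\eps_1}$, and $\nabla\tilde\theta$ lies in the Zygmund space of index $1-2s+\eps_1$. Let $T_a$ denote the paraproduct by $a$, and set
\[
\mathcal B=T_{\nabla\tilde\theta}\cdot\mathcal T,\qquad \mathcal P=\partial_t+T_u\cdot\nabla+\mathcal B .
\]
For symbols with $C^\rho$ coefficients, the usual formulas for products and adjoints hold with a remainder gaining $\rho$ derivatives \cite[Chapters 5 and 6]{Met}. Hence $\mathcal B+\mathcal B^*$ and $[\jp D^l,\mathcal B]\jp D^{-l}$ have order $-\eps_1$. So does $[\mathcal B,T_a]$ for $a\in C^{1+\eps_1}$. If $s>1/2$, this is simply because $\mathcal B$ has order $-\eps_1$. In particular $\mathcal P$ satisfies the usual energy estimate in every $H^l$.

For $(i)$, test the equation for $\delta\theta$ against $\chi^2\delta\theta$. Up to terms bounded by $\|\delta\theta\|_*\|g\|_{L^2}$, where $g=\chi\delta\theta$, only $\int g\,\nabla\tilde\theta^2\cdot\mathcal Tg$ remains. Since $k>3-2s$, Bony's decomposition shows that $\nabla\tilde\theta^2\cdot\mathcal T-\mathcal B$ is bounded on $L^2$, with $\mathcal B$ built on $\theta^2$. So is $\mathcal B+\mathcal B^*$, and $(i)$ follows.

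Bony's decomposition also gives, for $l\geq k$,
\begin{equation}\label{eq:para}
\mathcal P\tilde\theta=\mathcal R+\mathcal R',\qquad \|\mathcal R'\|_{H^{l+\eps_1}}\lesssim\|\tilde\theta\|_{H^l},
\end{equation}
where $\mathcal R=\partial_t\tilde\theta+u\cdot\nabla\tilde\theta$ is bounded in $L^2$ and vanishes near $\supp\chi$. As $[\mathcal P,\chi]$ has order $0$, this proves $(ii)$.

For $(iii)$, insert finitely many nested annuli between $\mathcal O$ and $\mathcal O'$. Suppose that $\theta$ is bounded in $H^l$ on one of them, as it is on $\mathcal O$ for $l=k$. Then \eqref{eq:para} holds with $\tilde\chi$ supported in that annulus, and $\mathcal R$ vanishes on a neighborhood $\mathcal V$ of the closure of the next one. Let $a(t)$ be a cut-off transported by $u$. It is bounded in $C^{1+\eps_1}$. Particles move radially by $O(\eps)$, so we can take $a$ supported in a fixed compact subset of $\mathcal V$ and equal to $1$ on a fixed neighborhood of the closure of the next annulus. Since $\partial_ta+u\cdot\nabla a=0$, the commutator $[\mathcal P,T_a]$ has order $-\eps_1$. The term $T_a\mathcal R$ is smooth, because the supports are separated. The energy estimate thus bounds $T_a\tilde\theta$ in $H^{\min\{l+\eps_1,N\}}$. On the next annulus $T_a\tilde\theta-\theta$ is bounded in $C^\infty$, and we conclude by induction.
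\end{proof}

\section{The Equation near the Point-Vortex}\label{sec:near}

In this section $\theta$ is a solution with $\sA(\theta)\lesssim1$.

\subsection{Decomposition of the Stream Function}

We have $w[f]=\nabla^\perp(\beta^{-1}r^2\Psi[f])$, where $\Psi$ has the kernel
\[
\Gamma(x,x')=-\beta|x|^{-2}\big(G_s(x-x')-G_s(x')+x\cdot\nabla G_s(x')\big).
\]
Since $r\partial_r=-\beta y\partial_y$, equation \eqref{eq:VW} reads
\begin{equation}\label{eq:kin}
\partial_t\theta+\big(y+W[\Psi]\big)\partial_\phi\theta+y\,\partial_\phi\Psi\,\partial_y\theta=0,\qquad
W[\Psi]=\tfrac2\beta\Psi-y\partial_y\Psi,\qquad\Psi=\Psi[\theta].
\end{equation}
The kernel $\Gamma$ is rotation invariant. When $|x|/|x'|$ stays away from $1$, it is $O(|x'|^{2s-4})$, and so are all its derivatives by $\partial_\phi$ and $r\partial_r$ in either variable. This is Taylor's formula if $|x|<|x'|$, and is immediate otherwise. Note that $r^{2s-2}\approx\lambda^\alpha$ where $y\approx\lambda$.

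Fix $\lambda\geq16$. Write $\lambda'\sim\lambda$ if $\lambda/8\leq\lambda'\leq8\lambda$, and set $f^\near=\sum_{\lambda'\sim\lambda}f_{\lambda'}$. Let $\hat\chi(y)$ be a slow cut-off, equal to $1$ on $[\lambda/5,5\lambda]$ and supported in $[\lambda/6,6\lambda]$. Then
\begin{equation}\label{eq:dec}
\hat\chi\Psi[f]=\lambda^\alpha Pf^\near+Z[f]+\zeta[f],
\end{equation}
where
\[
Z[f]=\hat\chi\sum_{\lambda'\geq16\lambda}\Psi[f_{\lambda'}],\qquad
\zeta[f]=\hat\chi\,\Psi\Big[f_\ext+\sum_{\lambda'\leq\lambda/16}f_{\lambda'}\Big].
\]
By homogeneity, $P$ is a fixed operator in the slow variables, namely a localized Riesz potential plus a smoothing operator. Thus $P\in\bS_\rad^{-2s}$, and its principal symbol is real.

The part $Z$ comes from the fluid closer to the vortex, and $\zeta$ from the fluid farther away. The bound on $\Gamma$ gives, for every $l$,
\begin{equation}\label{eq:d}
\|Z[f]\|_{C^l_\slow}+\|\zeta[f]\|_{C^l_\slow}\lesssim d(f):=\|\jp x^{-1}f_\ext\|_{L^2}+\sum_{\lambda'}\lambda'^\alpha\|f_{\lambda'}\|\lesssim\|f\|_\circ .
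\end{equation}
To treat $f_\ext$ here, subtract $f(0)$ times a smooth radial bump, whose stream function is smooth and $O(r^2)$.

By \eqref{eq:holder},
\begin{equation}\label{eq:nearsmall}
\lambda^\alpha P\theta^\near\text{ and its first slow derivatives are }O(\lambda^{-\nu})\text{ in }C^{n-1}.
\end{equation}
The polar components of $w/r$ are $-\partial_\phi\Psi/\beta$ and $W[\Psi]$. Together with the $H^k$ bound away from the origin, this gives
\begin{equation}\label{eq:w}
|w[\theta](x)|\lesssim\min\{|x|,1\}.
\end{equation}

\subsection{Change of the Radial Variable}

From now on $\lambda$ is large, $\zeta=\zeta[\theta]$ and $Z=Z[\theta]$. The coefficient $y\partial_\phi\zeta$ in \eqref{eq:kin} has size $\lambda$. We remove it by taking $y-\zeta$ as the new radial variable. Let $\Xi$ be the shift inverse to $(\phi,y)\mapsto(\phi,y-\zeta)$, and set $\Theta=\theta^\near\circ\Xi$. Let $\kappa(y)$ be a slow cut-off, equal to $1$ on $[\lambda/3,3\lambda]$ and supported in $[\lambda/4,4\lambda]$. The chain rule gives
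\begin{equation}\label{eq:Theta}
(\partial_t+y\partial_\phi+b\cdot\nabla)\Theta=0\quad\text{near }\supp\kappa,\qquad b=\mathbf b\circ\Xi,
\end{equation}
where
\[
\mathbf b=\mathbf B\big[\hat\chi\Psi[\theta]\big]+(\zeta,\,-\partial_t\zeta-y\partial_\phi\zeta),\qquad
\mathbf B[\Psi]=\big(W[\Psi],\ y(1-\partial_y\zeta)\partial_\phi\Psi-\partial_\phi\zeta\,W[\Psi]\big).
\]
On $\supp\hat\chi$, the operator $\mathbf B-(0,y\partial_\phi)$ is of first order in the slow variables, with slow coefficients.

\begin{lemma}\label{lem:b}
We have
\begin{equation}\label{eq:b}
\mathbf b=\mathbf B[\lambda^\alpha P\theta^\near]+(0,\Sigma[\theta])+\mathbf r(\theta),\qquad
\Sigma[f]=\sum_{\lambda'\not\sim\lambda}\lambda'^\alpha\min\{\lambda,\lambda'\}\,\partial_\phi P_{\lambda\lambda'}f_{\lambda'} .
\end{equation}
The operators $P_{\lambda\lambda'}$ commute with rotations, and their kernels are bounded in $C_c^\infty$ in the slow variables of scales $\lambda$ and $\lambda'$. The function $\mathbf r(\theta)$ is slow. For two solutions, $\|\mathbf r(\theta^1)-\mathbf r(\theta^2)\|_{C^l_\slow}\lesssim\|\delta\theta\|_\circ$ for every $l$.
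\end{lemma}

\begin{proof}
Insert \eqref{eq:dec} in $\mathbf b$. The terms $y\partial_\phi\zeta$ cancel. Besides $\mathbf B[\lambda^\alpha P\theta^\near]$ and $(0,y\partial_\phi Z-\partial_t\zeta)$, we are left with a polynomial in $\zeta$, $Z$ and their slow derivatives. We put it in $\mathbf r$, using \eqref{eq:d}. The term $y\partial_\phi Z$ is the part $\lambda'\geq16\lambda$ of $\Sigma$. By the equation,
\[
-\partial_t\zeta=\hat\chi\,\Psi\Big[\Big(\chi_\ext+\sum_{\lambda'\leq\lambda/16}\chi_{\lambda'}\Big)\big(y\partial_\phi\theta+\Div((\theta-c)w)\big)\Big].
\]
The terms $y\partial_\phi\theta_{\lambda'}$ give the rest of $\Sigma$. The term $\chi_\ext y\partial_\phi\theta$ is linear, and goes into $\mathbf r$ after an integration by parts in $\phi$. It remains to estimate the difference of the quadratic terms. Taking $\theta^2=0$ then also shows that $\mathbf r$ is slow. Slow derivatives in $x$ fall on $\Gamma$ and change nothing. So we must bound
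\[
\int\nabla_{x'}(\chi\Gamma)\cdot\big((\delta\theta-\delta c)\,w[\theta^1]+(\theta^2-c^2)\,w[\delta\theta]\big)\,\dd x',
\qquad \chi=\chi_{\lambda'}\text{ or }\chi_\ext .
\]
By \eqref{eq:w}, the first product contributes $O(\|\delta\theta\|_\circ)$ after summation.

For the second product, let first $\lambda'\geq16$. By \eqref{eq:dec} at scale $\lambda'$, the field $w[\delta\theta]/r$ is the sum of a function bounded by $C\|\delta\theta\|_\circ$ and of a term of norm $C\lambda'^{\alpha-q}\|\delta\theta\|_\circ$ in $H_\slow^{-\gamma}$. On that annulus, $\theta^2-c^2$ is $O(\lambda'^{-q})$ in $L^2$ and $O(\lambda'^{\gamma-q})$ in $H^\gamma_\slow$. The contribution is $O\big(\lambda'^{\alpha-q}(1+\lambda'^{p_*-q})\|\delta\theta\|_\circ\big)$, which is summable.

For the remaining cut-offs, put $F=(\theta^2-c^2)\nabla_{x'}(\chi\Gamma)$. It is supported away from the origin. It is $O(\jp{x'}^{2s-5})$, together with its local H\"older seminorm of some exponent larger than $\gamma$. The part of $\delta\theta$ in a small disc around $0$ creates a velocity $O(\|\delta\theta\|_\circ)$ on $\supp F$. The rest of $\delta\theta$ is integrated against
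\[
x''\longmapsto\mathrm{p.v.}\!\int\big(K_s(x'-x'')+K_s(x'')\big)\cdot F(x')\,\dd x' .
\]
This function is $O(|x''|^{2s-4})$. Indeed, on $|x'|\leq|x''|/2$ we use the mean value theorem and $|x'|F\in L^1$. Elsewhere we use the decay of $F$, and its H\"older continuity near $x''$. Since $\jp x^{2s-3}\in L^2$, the contribution is $O(\|\delta\theta\|_\circ)$.
\end{proof}

The next lemma splits the interaction at scale $\lambda$ into a skew-symmetric part and a part controlled by averaging.

\begin{lemma}\label{lem:near}
There are $B_0\in\bS^0$, $B_1\in\bS_\rad^{-1-\nu}$ and a real symbol $\mathbf e$, all vector-valued, such that
\[
\mathbf B[\lambda^\alpha Pf]\circ\Xi=\lambda^{p_*+\nu}\big(i\Op(\mathbf e)+\lambda\partial_\phi B_1+B_0\big)(f\circ\Xi).
\]
Moreover $\mathbf e\in S(\jp\xi)$ and $\nabla_\xi\mathbf e\in S(\omega^2)\cap\lambda S(1)$, with uniform bounds on all derivatives.
\end{lemma}

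\begin{proof}
Let $P^\flat$ be $P$ composed on the right with the multiplier $\varphi(\xi_\lambda/\lambda)$, and let $P^\sharp=P-P^\flat$. Then $P^\flat\in\lambda^{\gamma+\nu}\bS_\rad^{-1-\nu}$. The term $(0,y\partial_\phi\lambda^\alpha P^\flat)$ gives $B_1$. The other terms of $\mathbf B\lambda^\alpha P^\flat$ go into $B_0$. By Lemma \ref{lem:shift}-$(i)$, conjugation by $\Xi$ only changes $B_0$.

Next, $\lambda^{2s}P^\sharp$ is a semiclassical operator of order $-2s$ in the slow variables, with parameter $1/\lambda$ and real principal symbol. This property is invariant under changes of variables \cite[Chapter 9]{Zwo}. So $\lambda^{2s}(P^\sharp)^\Xi$ has a symbol $\varpi(\phi,y/\lambda,\ell/\lambda,\eta)$, with $\varpi$ bounded in $S^{-2s}_{1,0}$ and $\lambda\operatorname{Im}\varpi$ bounded in $S_{1,0}^{-2s-1}$. Each component of $\mathbf B^\Xi$ has the form $\lambda V\cdot\nabla+V_0$, with $V,V_0$ real and slow. Modulo $\bS^0$, that component of $\lambda^{2s-1}(\mathbf BP^\sharp)^\Xi$ therefore has the symbol $i(V\cdot\xi)\operatorname{Re}\varpi$. We take
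\[
\mathbf e=\lambda^{1-2s-\gamma-\nu}(V\cdot\xi)\operatorname{Re}\varpi ,
\]
where the prefactor is at most $1$. Then $\nabla_\xi\mathbf e$ and its derivatives are bounded by
\[
C+C\jp\xi\jp{(\ell/\lambda,\eta)}^{-1-2s}\lesssim\min\{\omega^2,\lambda\}.\qedhere
\]
\end{proof}

\subsection{Inviscid Damping}

The component $b^y$ still contains factors $\lambda$. This is where the bound on $S\theta$ is used.

\begin{lemma}\label{lem:coef}
The function $\Sigma[\theta]/\varrho(t)$ is slow, and
\[
\|b^\phi\|_{C^J}\lesssim1,\qquad\|\partial_yb^\phi\|_{C^J}\lesssim\lambda^{-\nu},\qquad\|b^y\|_{C^J}\lesssim\varrho(t).
\]
Moreover $\|\nabla\Theta\|_{C^J}\lesssim\lambda^{-q}$, and $a=\kappa\nabla\Theta$ satisfies $\|(\partial_t+y\partial_\phi)a\|_{L^\infty}\lesssim\lambda^{-q}\varrho(t)$.
\end{lemma}

\begin{proof}
The equation and the definition of $S$ give
\[
t\,y\partial_\phi\theta=-S\theta-y\partial_y\theta-t\Div\big((\theta-c)w\big).
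\]
Multiply by $\lambda'\chi_{\lambda'}/y$ and subtract the angular average, which does not change the left side. We use \eqref{eq:w} and the embedding $L^2\subset C^{-1}_\slow$. For every $\lambda'\geq1$ we obtain the first of the bounds
\begin{equation}\label{eq:damp}
\|\lambda'\partial_\phi\theta_{\lambda'}\|_{C^{-1}_\slow}\lesssim\lambda'^{-q}t^{-1},\qquad
\|\lambda'\partial_\phi\theta_{\lambda'}\|_{L^\infty}\lesssim\lambda'^{1-q}.
\end{equation}
The second is part of $\sA(\theta)\lesssim1$. Hence the slow derivatives of $\Sigma[\theta]$ are bounded by $C\sum_{\lambda'}\lambda'^{\alpha-q}\min\{t^{-1},\lambda'\}\lesssim\varrho(t)$.

Consider $u=\lambda^\alpha y\partial_\phi P\theta^\near$. The operator $P$ maps $C_\slow^{\gamma+\nu-1}$ to $L^\infty$. Interpolation in \eqref{eq:damp} gives
\[
\|u\|_{L^\infty}\lesssim\lambda^{p_*+\nu-q}\,t^{\gamma+\nu-1}\lesssim\lambda^{-\nu}\varrho(t).
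\]
We also have $\|u\|_{C^{n-1}}\lesssim\lambda^{1+\alpha-q}\leq\lambda^{1-\nu}$. By \eqref{eq:n}, it follows that $\|u\|_{C^J}\lesssim\lambda^{-\nu+J/(n-1)}\varrho(t)\leq\varrho(t)$.

All other terms in \eqref{eq:b} are either slow or controlled by \eqref{eq:nearsmall}. The $y$-derivative of a slow function is $O(1/\lambda)$, and composition with $\Xi$ preserves all these bounds. Finally, \eqref{eq:Theta} gives $(\partial_t+y\partial_\phi)a=-\kappa\nabla(b\cdot\nabla\Theta)-(0,\kappa\partial_\phi\Theta)$.
\end{proof}

In particular, for large $\lambda$, Proposition \ref{prop:linear} applies to $b$ and to the symbol
\begin{equation}\label{eq:e}
e=\lambda^{p_*+\nu}\,\nabla\Theta\cdot\mathbf e ,
\end{equation}
since $|e|_{\jp\xi}+|\nabla_\xi e|_{\omega^2}\lesssim\lambda^{-\nu}$. This remains true if $\Theta$ comes from a second solution.

\section{Uniqueness and Stability}\label{sec:stab}

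\subsection{Estimate of the Difference near the Point-Vortex}

\begin{proposition}\label{prop:stab}
Let $\theta^1,\theta^2$ be solutions on $[0,T]$ with $\sA(\theta^i)\leq A$. If $\lambda_0$ is large enough in terms of $A$ and $T$, then for $t\leq T$
\[
\|\delta\theta(t)\|_\circ\lesssim\|\delta\theta(0)\|_\circ+\cE_0(t),\qquad
\cE_0(t)=\sup_{[0,t]}\Big(\|\jp x^{-1}\delta\theta_\ext\|_{L^2}+\sum_{\lambda<\lambda_0}\|\delta\theta_\lambda\|\Big).
\]
\end{proposition}

\begin{proof}
Set $\cE(t)=\sup_\lambda\lambda^q\|\delta\theta_\lambda\|_{X_t}$. The objects of Section \ref{sec:near} attached to $\theta^i$ carry the index $i$.

We first check that $\cE(T)<\infty$. By \eqref{eq:Theta} and Lemma \ref{lem:coef}, $(\partial_t+y\partial_\phi)(\kappa\Theta_i)$ is $O(\lambda^{-q})$ in $L^1L^2$. Proposition \ref{prop:linear} with $b=e=0$, and Lemma \ref{lem:shift}-$(ii)$, then give $\|\theta^i_\lambda\|_{X_T}\lesssim\lambda^{-q}$.

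\emph{Step 1: comparison of the two changes of variables.} Let $\lambda$ be large, and put $\tilde g=\Theta_1-\Theta_2$ and $g=\kappa\tilde g$. With $u=(\theta^2)^\near$, we have
\[
\delta\theta^\near\circ\Xi_1=\tilde g+E,\qquad E=u\circ\Xi_2-u\circ\Xi_1=\int_1^2\rho_\tau\,\partial_y(u\circ\Xi_\tau)\,\dd\tau .
\]
Here $\Xi_\tau$ interpolates linearly between $\Xi_1$ and $\Xi_2$. By \eqref{eq:d}, the function $\rho_\tau$ and its slow derivatives are $O(d(\delta\theta))$. We move $\rho_\tau$ inside the derivative, and use $\sigma|\eta|\lesssim\jp\xi$ and $\sigma\lesssim\lambda$. This gives
\begin{equation}\label{eq:E}
\|E\|_{H^1}+\|E\|_\cK\lesssim\lambda^{-q}d(\delta\theta),\qquad\text{hence}\qquad\|\tilde g\|\lesssim\lambda^{-q}\|\delta\theta\|_\circ .
\end{equation}

\emph{Step 2: the equation for the difference.} By \eqref{eq:Theta},
\begin{equation}\label{eq:diff}
(\partial_t+y\partial_\phi+b_1\cdot\nabla)g+\kappa\nabla\Theta_2\cdot(b_1-b_2)=(b_1\cdot\nabla\kappa)\,\tilde g .
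\end{equation}
Let $\mathbf e,B_0,B_1$ be given by Lemma \ref{lem:near} for $\theta^1$. We claim that
\begin{equation}\label{eq:db}
b_1-b_2=i\lambda^{p_*+\nu}\Op(\mathbf e)\tilde g+f+O_{L^2}\big(\varrho(t)\|\delta\theta\|_\circ\big),\qquad
f=\lambda^{p_*+\nu}\lambda\partial_\phi B_1(\tilde g+E)+(0,\Sigma[\delta\theta]).
\end{equation}
Indeed, by Lemmas \ref{lem:b} and \ref{lem:near}, the error consists of the following terms.
\begin{itemize}
\item The term $\mathbf b_2\circ\Xi_1-\mathbf b_2\circ\Xi_2$, which is $O(\varrho\,d(\delta\theta))$ by Lemma \ref{lem:coef}.
\item The term $(\mathbf B_1-\mathbf B_2)[\lambda^\alpha Pu]\circ\Xi_1$, which is $O(d(\delta\theta))$ by \eqref{eq:d} and \eqref{eq:nearsmall}.
\item The term $(\mathbf r(\theta^1)-\mathbf r(\theta^2))\circ\Xi_1$, which is controlled by Lemma \ref{lem:b}.
\item The term $\Sigma[\delta\theta]\circ\Xi_1-\Sigma[\delta\theta]$, which is $O(d(\delta\theta))$ because $|\partial_y\Sigma[\delta\theta]|\lesssim d(\delta\theta)$.
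\item The term $\lambda^{p_*+\nu}\big(i\Op(\mathbf e)E+B_0(\tilde g+E)\big)$, which is controlled by \eqref{eq:E}.
\end{itemize}
By \eqref{eq:K}, the operator $\partial_\phi P_{\lambda\lambda'}$ has norm $O((\lambda\lambda')^{-1/2})$ from $\cK$ at scale $\lambda'$ to $\cK^*$ at scale $\lambda$. With Lemma \ref{lem:shift} we obtain
\begin{equation}\label{eq:f}
\|f\|_{L^2(0,t;\cK^*)}\lesssim\Big(\lambda^{p_*+\nu-q}+\sum_{\lambda'}\lambda'^{\alpha-q}\min\Big\{\frac\lambda{\lambda'},\frac{\lambda'}\lambda\Big\}^{1/2}\Big)\cE(t)\lesssim\lambda^{-\nu}\cE(t).
\end{equation}
The commutator $[\kappa,\Op(\mathbf e)]$ is bounded on $L^2$ by (C2), since $\partial_\eta\mathbf e\in\lambda S(1)$ and $\partial_y\kappa\in\lambda^{-1}S(1)$. Let $\cL$ be the operator \eqref{eq:L} with $b=b_1$ and $e=\lambda^{p_*+\nu}\nabla\Theta_2\cdot\mathbf e$. Then \eqref{eq:diff} and \eqref{eq:db} give
\[
\cL g=-\kappa\nabla\Theta_2\cdot f+O_{L^2}\big(\lambda^{-q}\varrho(t)\|\delta\theta\|_\circ\big).
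\]

\emph{Step 3: conclusion.} By Lemma \ref{lem:coef}, we may apply Proposition \ref{prop:linear} with $\cQ$ the multiplication by the components of $\lambda^q\kappa\nabla\Theta_2$. We return to the original variables through $\delta\theta_\lambda=\chi_\lambda\cdot((g+\kappa E)\circ\Xi_1^{-1})$. Using \eqref{eq:E} and \eqref{eq:f}, we get for all large $\lambda$
\[
\lambda^q\|\delta\theta_\lambda\|_{X_t}\leq C\Big(\|\delta\theta(0)\|_\circ+\lambda^{-\nu}\log(2\lambda)\,\cE(t)+\sup_{[0,t]}d(\delta\theta)+\int_0^t\varrho\,\|\delta\theta\|_\circ\Big).
\]
The constant $C$ does not depend on $\lambda_0$. On $[0,t]$ we have $d(\delta\theta)\leq C(\lambda_0)\cE_0(t)+C\lambda_0^{-\nu}\cE(t)$. For $\lambda<\lambda_0$ we have $\lambda^q\|\delta\theta_\lambda\|_{X_t}\leq C(\lambda_0)\cE_0(t)$. Choosing $\lambda_0$ large, we absorb the small multiples of $\cE(t)$ and find
\[
\cE(t)\lesssim\|\delta\theta(0)\|_\circ+\cE_0(t)+\int_0^t\varrho\,\cE .
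\]
Gr\"onwall's lemma ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}-$(ii)$}

After a scaling, both solutions have $\sA$ bounded. Take $\chi=1$ on $\{y\leq2\lambda_0\}$ in Lemma \ref{lem:ext}-$(i)$. Since $\delta c$ is constant in time, we obtain
\[
\|\delta\theta_\ext(t)\|_{L^2}+\cE_0(t)\lesssim\|\delta\theta(0)\|_*+\int_0^t\|\delta\theta\|_* .
\]
By Proposition \ref{prop:stab}, the norm $\|\delta\theta(t)\|_*$ satisfies the same inequality. Gr\"onwall's lemma and $|\delta z'|=|K_s\star\delta\theta(0)|\lesssim\|\delta\theta\|_*$ give \eqref{eq:stab}. \qed

\section{Local Existence}\label{sec:exist}

Let $p=m/\beta>q$. We fix an even integer $N$ such that
\begin{equation}\label{eq:N}
0<\iota:=\frac n{N-2}\leq\min\Big\{\frac12,\,p-q\Big\}.
\end{equation}

\subsection{\textsl{A Priori} Estimates of High Order}

\begin{proposition}\label{prop:high}
If $\lambda_0$ is large enough, every plateau solution with $T\leq1$ and $\sA(\theta)\leq1$ satisfies
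\[
\sup_{t,\lambda}\lambda^q\|\theta_\lambda(t)\|_{H^N}\lesssim1+\sup_\lambda\lambda^q\|\theta_\lambda(0)\|_{H^N}+\sup_t\sum_{\lambda<\lambda_0}\|\theta_\lambda(t)\|_{H^N}.
\]
\end{proposition}

\begin{proof}
Let $L=\jp D^N$, which is a differential operator. Set $\cE_N(t)=\sup_\lambda\lambda^q\|L\theta_\lambda\|_{X_t}$. It is finite, because only finitely many $\theta_\lambda$ are nonzero. For large $\lambda$ put
\[
g=L(\kappa\Theta),\qquad\tilde g=L\Theta,\qquad a=\kappa\nabla\Theta .
\]
By Lemma \ref{lem:shift}, $\|\tilde g\|_{X_t}\lesssim\lambda^{-q}\cE_N(t)$ and $\|L\theta_\lambda\|_{X_t}\lesssim\|g\|_{X_t}$. We write $\equiv$ for equality up to $O_{L^2}\big(\varrho(t)(\|\tilde g\|+\lambda^{-q})\big)$. The commutator $[L,y\partial_\phi]$ has order $N$ and constant coefficients. Hence \eqref{eq:Theta} gives
\[
(\partial_t+y\partial_\phi)g+L(a\cdot b)\equiv0 .
\]

Let $T_a$ be the paraproduct with cut-off $\varphi(8\xi'/\jp\xi)$, where $\xi'$ is the frequency of $a$. Let $\cQ=LT_aL^{-1}$. The standard paraproduct estimates \cite[Chapter 2]{BCD} give
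\[
\|L(a\cdot b)-b\cdot La-\cQ\cdot Lb\|\lesssim\|b\|_{C^2}\|a\|_{H^{N-1}},\qquad
\|\cQ-a\|_{H^{-1}\to L^2}\lesssim\|a\|_{C^2}.
\]
Thus $L(a\cdot b)\equiv b\cdot\nabla g+\cQ\cdot Lb$.

Let us check that $\lambda^q\cQ$ satisfies the hypotheses of Proposition \ref{prop:linear}. The operator $\cQ$ is the paraproduct by $a$ with the cut-off
\[
\vartheta(\xi',\xi)=\varphi(8\xi'/\jp\xi)\,\jp{\xi+\xi'}^N\jp\xi^{-N}.
\]
This cut-off is supported in $|\xi'|\leq\jp\xi/4$, and its derivatives of order $j$ are $O(\jp\xi^{-j})$. The symbol of $\cQ$ and its $\xi$-derivatives are therefore convolutions of $a$ with kernels bounded in $L^1$. So the seminorm of this symbol is $O(\|a\|_{C^J})$. In Fourier variables, $y\partial_\phi$ is the linear vector field $-\ell\partial_\eta$. Hence $[\partial_t+y\partial_\phi,\cQ]$ is the sum of two paraproducts. One is by $(\partial_t+y\partial_\phi)a$, with cut-off $\vartheta$. The other is by $a$, with cut-off $-(\ell'\partial_{\eta'}+\ell\partial_\eta)\vartheta$, which is of the same type. By Lemma \ref{lem:coef}, both have norm $O(\lambda^{-q}\varrho(t))$ on $L^2$.

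We now compute $Lb$. The last two terms of \eqref{eq:b} are $\varrho(t)$ times a slow function. The commutator $[L,\Op(\mathbf e)]$ maps $H^N$ to $L^2$ by (C2). So does $[L,\lambda\partial_\phi B_1]$, because $\lambda\partial_\phi B_1$ commutes with $\partial_\phi$ and $[\partial_y,\lambda\partial_\phi B_1]\in\bS^0$. Lemma \ref{lem:near} therefore gives
\[
\cQ\cdot Lb\equiv i\lambda^{p_*+\nu}\cQ\cdot\Op(\mathbf e)\tilde g+\cQ\cdot f,\qquad f=\lambda^{p_*+\nu}\lambda\partial_\phi B_1\tilde g .
\]
In the first term we replace $\cQ$ by $a=\kappa\nabla\Theta$, and we commute $\kappa$ with $\Op(\mathbf e)$ and with $L$. With $e$ as in \eqref{eq:e}, we arrive at
\[
\cL g\equiv-\cQ\cdot f,\qquad\|f\|_{L^2(0,t;\cK^*)}\lesssim\lambda^{-\nu}\cE_N(t).
\]
Proposition \ref{prop:linear} yields, for large $\lambda$,
\[
\lambda^q\|L\theta_\lambda\|_{X_t}\lesssim1+\cE_N(0)+\lambda^{-\nu}\log(2\lambda)\,\cE_N(t)+\int_0^t\varrho\,\cE_N .
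\]
We absorb the third term for $\lambda\geq\lambda_0$, and conclude by Gr\"onwall's lemma.
\end{proof}

\subsection{Construction of the Solution}

\subsubsection{Step 1: Rescaling and Approximation}

Under \eqref{eq:scaling}, the constant in the second bound of \eqref{eq:data} is multiplied by $h^{2+m}$, and $R_0$ becomes $R_0/h$. The $H^k$ norm on $\{y<2\}$ becomes $O(h)$. Taking $h$ small, we may thus assume that
\begin{equation}\label{eq:small}
\|\theta_0\|_{H^k(y<2)}\leq A_0,\qquad|\nabla^j(\theta_0-c)|\leq A_0|x|^{m-j}\quad\text{on }\{y\geq1/16\},\quad j\leq N,
\end{equation}
with $A_0$ as small as we wish. It suffices to construct the solution on $[0,1]$.

We approximate $\theta_0$ by mollifying $(\theta_0)_\ext+\sum_{\lambda\leq2^i}(\theta_0)_\lambda$ at a sufficiently small scale. These data lie in $H^\infty$ and have a plateau. They satisfy \eqref{eq:small} with $CA_0$ in place of $A_0$ and $\{y\geq1/8\}$ in place of $\{y\geq1/16\}$. Since $p>q$, they converge to $\theta_0$ in $\|\cdot\|_*$ as $i\to\infty$.

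By \cite[Theorems 1.1 and 3.1]{CDG}, a datum in $H^l$, with $l\geq4$ an integer and with a plateau, has a unique local solution in $H^l$. Its lifespan is bounded below in terms of the $H^l$ norm and the radius of the plateau. As long as $\sA(\theta)\leq1$ and $t\leq1$, this radius stays bounded below by \eqref{eq:w}. Then $\theta$ is bounded in $H^k(\R^2)$, and Lemma \ref{lem:ext}-$(ii)$ bounds it in every $H^l$. These bounds depend on $i$, but they show that each approximate solution continues as a plateau solution while $\sA(\theta)\leq1$.

\subsubsection{Step 2: Uniform Bounds}

Fix $\lambda_0$ as in Propositions \ref{prop:stab} and \ref{prop:high}, for $A=T=1$. Let $\eps\leq1/2$ be given by Lemma \ref{lem:ext}-$(iii)$ for $\mathcal O'=\{1/4<y<2\lambda_0\}$ and $\mathcal O=\{1/8<y<4\lambda_0\}$. Let $\theta$ be an approximate solution with $\sA(\theta)\leq\eps$ on $[0,T]$, where $T\leq1$. We claim that
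\begin{equation}\label{eq:boot}
\sA(\theta)\lesssim A_0^{1/2}.
\end{equation}

By \eqref{eq:w}, the distance from a particle to the origin changes by a bounded factor. Hence $\|\theta_\lambda\|_{L^\infty}\lesssim A_0\lambda^{-p}$. Lemma \ref{lem:ext}-$(iii)$ and Proposition \ref{prop:high} give $\|\theta_\lambda\|_{H^N}\lesssim\lambda^{-q}$. With our normalization of the measure, Sobolev's embedding gives $\|\theta_\lambda\|_{C^{N-2}}\lesssim\lambda^{1/2-q}$. Interpolation and \eqref{eq:N} yield
\[
\|\theta_\lambda\|_{C^n}\lesssim(A_0\lambda^{-p})^{1-\iota}(\lambda^{1/2-q})^\iota\leq A_0^{1/2}\lambda^{-q}.
\]
Since $n\geq k$, Lemma \ref{lem:ext}-$(ii)$ with $\chi=\chi_\ext$ and Gr\"onwall's lemma then give $\|\theta_\ext\|_{H^k}\lesssim A_0^{1/2}$.

It remains to bound $S\theta$. For $h<1$ close to $1$, the solution $\theta^{(h)}$ satisfies $\sA(\theta^{(h)})\leq1$. We apply Proposition \ref{prop:stab} to $\theta$ and $\theta^{(h)}$, divide by $1-h$, and let $h\to1$. The difference quotient tends to $(2+\beta S)\theta$. At $t=0$ its norm $\|\cdot\|_\circ$ is $O(A_0)$, since the weight $\jp x^{-1}$ compensates the factor $x$ in $S$. For the same reason, the term $\cE_0$ is controlled by the $L^2$ norms of $\theta$, $\nabla\theta$ and $\partial_t\theta$ on $\{y\leq4\lambda_0\}$. These are $O(A_0^{1/2})$ by the previous bounds and the equation. Therefore $\lambda^q\|\chi_\lambda S\theta\|\lesssim A_0^{1/2}$, which proves \eqref{eq:boot}.

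For a plateau solution, $\sA$ depends continuously on $T$, and it is $O(A_0)$ at $T=0$. For small $A_0$, the bound \eqref{eq:boot} and a continuity argument show that all approximate solutions exist on $[0,1]$, with $\sA(\theta)\leq\eps$.

\subsubsection{Step 3: End of the Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:main}-$(ii)$, the approximate solutions form a Cauchy sequence in $\|\cdot\|_*$, uniformly in time. By the bounds of Step 2, they converge uniformly on $[0,1]\times\R^2$, and each piece $\theta_\lambda$ converges in $C^n$. The velocities converge locally uniformly away from the origin. The limit solves \eqref{eq:VW} with datum $\theta_0$ and satisfies $\sA(\theta)\leq\eps$. Scaling back proves $(i)$.

If $\theta_0$ has a plateau, it persists by \eqref{eq:w}. In general, Definition \ref{def:adm} gives $|\nabla_x^j(\theta-c)|\lesssim r^{\mu-j(5-2s)}$ near the origin for $j\leq n$. This is square integrable for all $j\leq\lceil k\rceil$ when $\mu>(5-2s)\lceil k\rceil-1$. This proves $(iii)$. \qed

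\section{Optimality of the Order of Vanishing}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. Radial functions are stationary solutions of \eqref{eq:VW}. We show that a ring of width $O(1)$ in the variable $y$, placed at $y\approx\lambda$ with amplitude about $\lambda^{-p_*}$, can be unstable with an arbitrarily large growth rate. This is an instability of Rayleigh type, related to the instability of SQG filaments studied by Juckes \cite{Juc}.

\subsection{The Limiting Spectral Problem}

Let $\Phi\in C_c^\infty(\R)$ be even, with $\Phi'>0$ on $(1,2)$ and $\Phi'=0$ on the rest of $[0,\infty)$. Let $I=\{1\leq|u|\leq2\}$. For $a>0$ we define, on $L^2(I)$,
\[
\mathcal Gf(u)=\int_I|u-u'|^{-\gamma}f(u')\,\dd u',\qquad U_a=u+a\,\mathcal G\Phi',\qquad
\mathcal M_a(\tau)=\frac{a\Phi'}{U_a-\tau}\,\mathcal G .
\]
The function $U_a$ is odd, and $U_a\geq1$ on $[1,2]$. So $\mathcal M_a(\tau)$ is a compact operator, holomorphic in $\tau$ on $\{\operatorname{Im}\tau>0\}$ and near $0$.

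\begin{lemma}\label{lem:rayleigh}
There are $a>0$ and $\tau_0>0$ such that $1-\mathcal M_a(i\tau_0)$ is not invertible.
\end{lemma}

\begin{proof}
Let $V=a\Phi'/U_a$, which is positive almost everywhere on $I$. The nonzero eigenvalues of $\mathcal M_a(0)$ are those of the self-adjoint operator $V^{1/2}\mathcal GV^{1/2}$, with the same multiplicities. Its kernel is positive, so its top eigenvalue is simple. That eigenvalue tends to $0$ as $a\to0$. The Rayleigh quotient of $|\Phi'|V^{-1/2}$ is
\[
\frac{\langle\mathcal G|\Phi'|,|\Phi'|\rangle}{a^{-1}\int_I u\,\Phi'\,\dd u+\langle\mathcal G\Phi',\Phi'\rangle},
\]
which exceeds $1$ for large $a$. Choose $a$ slightly above the last value at which the top eigenvalue equals $1$. Then $\mathcal M_a(0)$ has exactly one eigenvalue in $[1,\infty)$, and it is simple and larger than $1$.

For $\tau\in i\R$, the operator $\mathcal M_a(\tau)$ preserves the real Hilbert space $\{f:f(-u)=\overline{f(u)}\}$, whose complexification is $L^2(I)$. On this space the Leray--Schauder index of $1-\mathcal M_a(0)$ is $-1$. Since $\mathcal M_a(\tau)\to0$ as $\tau\to i\infty$, the index is eventually $+1$. So $1-\mathcal M_a(\tau)$ fails to be invertible somewhere on the positive imaginary axis.
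\end{proof}

\subsection{Unstable Rings}

Fix an integer $\ell\geq2$, and let $\lambda\to\infty$. Let $r,r'$ be the radii corresponding to $y=\lambda+u$ and $y'=\lambda+u'$, with $u,u'\in I$. The $\ell$-th angular coefficient of the Green function is
\[
G_{s,\ell}(r,r')=\frac{c_s(rr')^{s-1}}{2-2s}\int_{-\pi}^\pi\big(\epsilon^2+4\sin^2(\phi/2)\big)^{s-1}\cos(\ell\phi)\,\dd\phi,\qquad
\epsilon=\frac{|r-r'|}{\sqrt{rr'}}\sim\frac{|u-u'|}{\beta\lambda}.
\]
As $\epsilon\to0$, the integral is equivalent to $C\epsilon^{2s-1}$ if $s<1/2$, and to $2\log(1/\epsilon)$ if $s=1/2$. These equivalents do not depend on $\ell$, and they also hold for $\ell=1$. If $s>1/2$, the integral tends to a constant $C_\ell$. This constant is positive, since $(1-\cos\phi)^{s-1}$ is a positive superposition of the functions $e^{\rho\cos\phi}$, $\rho>0$, whose Fourier coefficients are positive. Hence there is a normalization
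\[
\Lambda\approx\lambda^{p_*}\quad(s<1/2),\qquad\Lambda\approx\lambda^{p_*}\log\lambda\quad(s=1/2),\qquad\Lambda\approx C_\ell\lambda^{p_*}\quad(s>1/2)
\]
such that
\begin{equation}\label{eq:kernel}
\sup_{u\in I}\int_I\big|\Lambda^{-1}G_{s,\ell}(r,r')-|u-u'|^{-\gamma}\big|\,\dd u'\longrightarrow0 .
\end{equation}

Consider the stationary solution $\bar\theta=a\Lambda^{-1}\Phi(y-\lambda)$. Since $\partial_{x_1}$ commutes with convolution by $G_s$, its angular velocity is
\[
\bar W(u)=\frac a\Lambda\int_I\frac{r'}r\,G_{s,1}(r,r')\,\Phi'(u')\,\dd u' .
\]
This converges uniformly on $I$ to $a\,\mathcal G\Phi'$. For $s>1/2$ the limit is $0$ whatever the value of $C_1/C_\ell$, because $\int\Phi'=0$.

We linearize \eqref{eq:kin} at $\bar\theta$ and look for a solution $g=e^{i\ell(\phi-(\lambda+\tau)t)}f(u)$. Since $\ell\geq2$, the two Taylor terms in $\Gamma$ do not contribute. The equation becomes
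\[
(u+\bar W-\tau)f=\frac{a\Phi'}\Lambda\int_I\frac{y\,r'^2}{y'r^2}\,G_{s,\ell}(r,r')f(u')\,\dd u' .
\]
We write it as $f=\mathcal M^\lambda(\tau)f$. By \eqref{eq:kernel} and Schur's test, $\mathcal M^\lambda(\tau)\to\mathcal M_a(\tau)$ in operator norm, locally uniformly on $\{\operatorname{Im}\tau>0\}$.

By the analytic Fredholm theorem, $1-\mathcal M_a$ is invertible on a small circle around $i\tau_0$. Suppose that $1-\mathcal M^\lambda$ were invertible in the whole disc for a sequence $\lambda\to\infty$. The maximum principle would bound the inverses at $i\tau_0$, contradicting Lemma \ref{lem:rayleigh}. So for large $\lambda$ there is a solution $f\neq0$ with $\operatorname{Im}\tau\geq\tau_0/2$. The function $g$ is supported in the ring. It is smooth, because it equals $\Psi[g]$ times a smooth function and $\Psi$ gains $2s$ derivatives.

\subsection{Proof of Theorem \ref{thm:sharp}}

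Given $T$ and $C$, choose $\ell$ with $e^{\ell\tau_0T/2}>C$, and then $\lambda$ large. The solution $\bar\theta$ is radial, so $(S\bar\theta)_{\neq}=0$. It is admissible of order $\mu$ and size $(C_n\lambda^{\mu/\beta}/\Lambda,1)$. Under the hypothesis on $\mu$, the first entry is at most a constant $A-1$ independent of $\ell$, once $\lambda$ is large.

We now freeze $\ell$ and $\lambda$. Let $\theta^\eps$ be the plateau solution with datum $\bar\theta+\eps\operatorname{Re}g(0)$. As long as $t\leq T$ and $\|\theta^\eps-\bar\theta\|_{H^k}\leq1$, it vanishes on a fixed disc. For such functions all the norms $\|\cdot\|_{(\mu)}$ are equivalent to the $L^2$ norm. Lemma \ref{lem:ext} then bounds $\theta^\eps$ in every $H^l$ and gives $\|\theta^\eps-\bar\theta\|_{L^2}=O(\eps)$. By interpolation,
\[
\|\theta^\eps-\bar\theta\|_{H^l}=O(\eps^{3/4})\qquad\text{for every }l,
\]
and the equation gives the same bound for $\partial_t\theta^\eps$. So for small $\eps$ the solution $\theta^\eps$ exists on $[0,T]$ and is admissible of size $(A,1)$.

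The function $\theta^\eps-\bar\theta-\eps\operatorname{Re}g$ solves the linearized equation with zero datum and a source $O(\eps^{3/2})$ in $L^2$. By the proof of Lemma \ref{lem:ext}-$(i)$, it is $O(\eps^{3/2})$ in $L^2$. Finally, $\operatorname{Re}g(T)$ is $e^{\ell T\operatorname{Im}\tau}$ times a rotation of $\operatorname{Re}g(0)$. Therefore
\[
\lim_{\eps\to0}\frac{\|\theta^\eps(T)-\bar\theta\|_{(\mu)}}{\|\theta^\eps(0)-\bar\theta\|_{(\mu)}}=e^{\ell T\operatorname{Im}\tau}>C .
\]
This proves the theorem. \qed

\begin{thebibliography}{99}
\bibitem{LM} C. Lacave, E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, \emph{SIAM J. Math. Anal.} 41 (2009).
\end{thebibliography}

\end{document}
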